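# Blow-up and many positive solutions for linear perturbations of the Yamabe equation, without curvature hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(M^n,g)$ be a closed manifold of positive Yamabe type which is not conformally the round sphere. We add to the conformal Laplacian a potential $\varepsilon h$, where $h$ is positive somewhere. For $n\ge6$ we show that the perturbed Yamabe equation always has solutions that blow up as $\varepsilon\to0^+$. This removes the hypothesis on the Weyl tensor from the theorem of Esposito, Pistoia and Vétois. For $n\ge7$ there is a positive solution with $k$ bubbles for every $k\le c\,\varepsilon^{-(n-2)/(n-6)}$. No symmetry or nondegeneracy is assumed.

## 1. Introduction

Throughout, $(M,g)$ is a smooth closed connected $n$-manifold with positive Yamabe invariant, not conformally diffeomorphic to the round sphere. Let $W$ be its Weyl tensor, and put
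$$L=\Delta_g+\alpha_nS_g,\qquad \Delta_g=-\operatorname{div}\nabla,\qquad \alpha_n=\tfrac{n-2}{4(n-1)},\qquad p=\tfrac{n+2}{n-2},\qquad s=\tfrac{n-2}2 .$$
We study
$$Lu+\varepsilon hu=u^p,\qquad u>0,\tag{1.1}$$
where $\varepsilon>0$, $h\in C^{0,\alpha}(M)$ and $\max h>0$. We normalize $\max|h|\le1$. The energy is
$$J_\varepsilon(u)=\frac12\int_M\big(|\nabla u|^2+(\alpha_nS_g+\varepsilon h)u^2\big)-\frac1{p+1}\int_Mu_+^{p+1}.$$
The Euclidean bubble and its energy $E$ are given by
$$U(x)=\Big(\frac{\sqrt{n(n-2)}}{1+|x|^2}\Big)^s,\qquad U_\mu=\mu^{-s}U(\cdot/\mu),\qquad\Theta=\int_{\mathbb R^n}U^{p+1},\qquad E=\Theta/n.$$

### Previous results

Esposito, Pistoia and Vétois [11] constructed one-bubble solutions of (1.1) for $n\ge6$ under the hypothesis
$$\inf\{|W(\xi)|:\ h(\xi)>0\}>0.\tag{W}$$
Their solutions blow up at a maximum point of $h/|W|$. In [12] they also treated $n=4,5$ and locally conformally flat (l.c.f.) manifolds. For $n=3$ there is no blow-up, by Li and Zhu [15].

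Solutions with a fixed number $k\ge2$ of bubbles, for $\varepsilon<\varepsilon_k$, are known in the following cases.

* $M$ is l.c.f. and $n\ge7$, or $M$ is l.c.f., $n=6$ and an additional degree condition holds [12].
* $n\ge6$, $W\ne0$ on $\{h\ge0\}$, and $\{h>0\}$ has $k$ components [12].
* $n\ge7$, $h\equiv1$, and $|W|$ has a nonzero nondegenerate minimum (clusters, Pistoia–Vaira [17]).
* $n\ge7$, $h\equiv 1$, and either $M$ is symmetric about a point where $W\neq0$ (towers, Morabito–Pistoia–Vaira [16]), or $M$ is l.c.f. and its mass function has a nondegenerate critical point (towers, Premoselli [18]).

Other constructions use specially designed potentials [20, 23], the symmetries of the round sphere [10], or specially designed metrics [6].

### New results

Let $B_{\mu,\xi}$ be the bubble of scale $\mu$ and center $\xi$ on $M$, defined in (2.5), and let $\|u\|^2=\int uLu$. For two bubbles put
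$$d_{ij}=d(\xi_i,\xi_j),\qquad q_{ij}=\frac{(\mu_i\mu_j)^s}{(\mu_i+\mu_j+d_{ij})^{n-2}}.$$

**Theorem 1.** *Let $n\ge6$. There are $c_0,C_0>0$, depending only on $(M,g)$, with the following property. Let $k\ge1$ be an integer, with $k=1$ if $n=6$, and suppose that*
$$\lambda:=\varepsilon\,k^{\frac{n-6}{n-2}}\le c_0 .$$
*Then (1.1) has a solution $u_{k,\varepsilon}\in C^{2,\alpha}(M)$, and there are $(\mu_i,\xi_i)\in(0,\infty)\times M$, such that*
$$kE<J_\varepsilon(u_{k,\varepsilon})\le kE+C_0\lambda^{\frac{n-2}{n-4}}<(k+1)E,\tag{1.2}$$
$$\Big\|u_{k,\varepsilon}-\sum_{i=1}^kB_{\mu_i,\xi_i}\Big\|^2+\sum_i\mu_i^{n-2}+\sum_{i\ne j}q_{ij}\le C_0\lambda^{\frac{n-2}{n-4}}.\tag{1.3}$$

For fixed $k$, (1.3) shows that along subsequences $\varepsilon\to0$ the measures $u_{k,\varepsilon}^{p+1}dv_g$ converge to $\Theta\sum_i\delta_{\lim\xi_i}$. So these solutions blow up. By (1.2), different values of $k$ give different solutions. Using [12] for $n=4,5$, we obtain the following.

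**Corollary.** *For every $n\ge4$, every $(M,g)$ as above and every $h$ with $\max h>0$, equation (1.1) has a family of solutions that blows up as $\varepsilon\to0$. If $n\ge7$, it has at least*
$$\Big\lfloor (c_0/\varepsilon)^{\frac{n-2}{n-6}}\Big\rfloor$$
*solutions with pairwise different energies.*

The count goes beyond the results above even when $M$ is l.c.f. or $W$ vanishes nowhere. In dimension six, the hypothesis of [11] already gives many solutions.

**Theorem 2.** *Let $n=6$ and assume (W). There is $c_1=c_1(M,g,h)>0$ such that, for small $\varepsilon$, the conclusion of Theorem 1 holds for all $1\le k\le c_1|\ln\varepsilon|$.*

**Theorem 3.** *Let $n\ge6$, and let $\xi_0$ be a limit point, as $\varepsilon\to0$, of the centers of the solutions $u_{1,\varepsilon}$ constructed for Theorem 1. Then $\xi_0\in\overline{\{h>0\}}$. If $W$ vanishes at some point of $\{h>0\}$, then $W(\xi_0)=0$.*

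In particular, for $h>0$ the theorem of [11] holds without (W), including the location of the blow-up point, with the convention $1/0=+\infty$. We do not claim that the counts are optimal.

### Method and credits

Near zeros of $W$ the reduced energy has no uniform leading term, so we do not expand it. We bound it from above with Brendle's test functions for the Yamabe flow [5], and then maximize it. Sums of such test functions were estimated, for fixed $k$, in [4, 5]; see also Bahri–Coron [2]. The idea of attaining the maximum by adding one bubble at a time appears in the l.c.f. case in [12], and for subcritical Schrödinger equations in [9, 1]. Our main new tool is a Lyapunov–Schmidt reduction in $H^1$ whose constants are independent of $k$ and of the ratios of the scales.

The two substantial external inputs are Brendle's estimate and the positive mass theorem. Both are stated in Section 3.

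## 2. One bubble

From now on $n\ge6$, so $1<p\le2$. Unless stated otherwise, **$c$ and $C$ depend only on $(M,g)$, and never on $k$**. We write $\asymp$ for two-sided bounds with such constants. We use $\langle u,v\rangle=\int uLv$ on $H^1(M)$, the dual norm $\|\cdot\|_*$, and the Lebesgue norms $|\cdot|_q$. In Sections 2 and 3, $\mu$ is small and $o(1)$ refers to $\mu\to0$, uniformly in $\xi$.

Since $p\le2$, the Hölder and Sobolev inequalities give
$$\|J_\varepsilon''(u)-J_\varepsilon''(v)\|\le C\|u-v\|^{p-1}.\tag{2.1}$$
The kernel of $L^{-1}$ is $\asymp d(\cdot,\cdot)^{2-n}$. For $z=(\mu,\xi)$ put $\rho=\mu+d(\xi,\cdot)$. We use Hardy's inequality in the form $\|f\|_*\le C|\rho f|_2$, and the standard bounds
$$\int_M d(y,\cdot)^{2-n}\rho^{-t}\le\begin{cases}C\rho(y)^{2-t},&2<t<n,\\ C\mu^{n-t}\rho(y)^{2-n},&t>n.\end{cases}\tag{2.2}$$

### Conformal normal coordinates

By [14, §5] (see also [12, §2]) there is a smooth positive function $\Lambda_\xi(y)$ on $M\times M$, with $\Lambda_\xi(\xi)=1$, such that $g_\xi=\Lambda_\xi^{p-1}g$ has the following properties. In its normal coordinates $x$ at $\xi$, defined for $|x|<2\delta_*$,
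$$\det g_\xi=1+O(|x|^{2n}),\quad \operatorname{Ric}_{g_\xi}(\xi)=0,\quad S_{g_\xi}=O(|x|^2),\quad \Delta_{g_\xi} S_{g_\xi}(\xi)=\tfrac16|W(\xi)|^2 .$$
Also $L(\Lambda_\xi f)=\Lambda_\xi^pL_{g_\xi}f$.

Let $m=\lfloor s\rfloor$. Let $H=H_2+\dots+H_m$ be the Taylor polynomial of degree $m$ of the matrix $\log g_\xi(x)$, split into homogeneous parts. Then $\operatorname{tr}H=0$ and $H(x)x=0$. The norms $|H_j|$ in $L^2(S^{n-1})$ are continuous functions of $\xi$, and $|H_2|\asymp|W(\xi)|$. Linearizing the scalar curvature gives
$$S_{g_\xi}=\sum_{i,l}\partial_i\partial_lH_{il}+O\Big(\sum_j|H_j||x|^j+|x|^{m-1}\Big).\tag{2.3}$$
Define the continuous function
$$A(z)=\mu^{n-2}\Big(1+\sum_{j=2}^m|H_j|^2\int_{|x|<\delta_*}(\mu+|x|)^{2j+2-2n}dx\Big).\tag{2.4}$$
The contribution of $H_j$ to $A$ is $\asymp|H_j|^2\mu^{2j}$ if $j<s$, and $\asymp|H_j|^2\mu^{n-2}|\ln\mu|$ if $j=s$.

### The bubble

Fix a smooth function $Q$ on $M\times M$, positive off the diagonal, with $Q(\xi,\cdot)=|x|^2$ for $|x|\le\delta_*$. Define $f_\mu$ by $f_\mu(|x|^2)=U_\mu(x)$, and put
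$$B=B_z=N(z)\,\Lambda_\xi\, f_\mu(Q(\xi,\cdot)),\tag{2.5}$$
where $N(z)>0$ is chosen so that $\int B^{p+1}=\Theta$. Then $N=1+O(\mu^n)$ and $B\asymp\mu^s\rho^{2-n}$. Direct integration gives, for continuous $f$,
$$\int (B+B^p)\le C\mu^s,\qquad\int\rho^2B^2\le C\mu^4|\ln\mu|,\qquad\int fB^2=(\nu f(\xi)+o(1))\mu^2,\tag{2.6}$$
where $\nu=\int_{\mathbb R^n} U^2$.

Let $D_0=\mu\partial_\mu$. For $1\le a\le n$ let $D_a=\mu e_a$ act on the variable $\xi$, where $(e_a)$ is taken from a fixed finite family of local orthonormal frames. Put
$$Y_*=B,\qquad Y_a=D_aB\quad(0\le a\le n),\qquad\ell_a(\phi)=\int B^{p-1}Y_a\phi\quad(a\in\{*,0,\dots,n\}).$$
The Euclidean models of the $Y_a$ are $Z_*=U$, $Z_0=-sU-x\cdot\nabla U$ and $Z_a=-\partial_aU$. Finally let $r=LB-B^p$.

**Lemma 2.1.**

(a) *We have $|Y_a|+|D_{a'}Y_a|\le CB$, and $\mu^sY_a(\mu x)\to Z_a(x)$ locally uniformly. The matrix $(\ell_a(Y_{a'}))$ tends to a positive diagonal matrix. Moreover $\ell_*(B)=\Theta$, and $\ell_a(B)=0$ for $a\ne*$.*

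(b) *We have $|r|\le C\rho^2B$, $\|r\|_*\le C|\rho r|_2\le CA^{1/2}$ and $|LY_a|\le C(B^p+B)$.*

(c) *For $a\neq*$, $\|J_0''(B)Y_a\|_*=o(1)$ and $\int rY_a=o(A^{1/2})$.*

*Proof.* (a) The function $Q-d^2$ vanishes to third order on the diagonal. Hence $D_aQ=-2\mu x_a+O(\mu|x|^2)$ for $1\le a\le n$, and $|D_aQ|+|D_{a'}D_aQ|\le C\rho^2$. Also $|f_\mu^{(l)}(Q)|\le C\rho^{-2l}B$, and this bound persists after applying $\mu\partial_\mu$. This proves the bounds and the convergence with $B/N$ in place of $B$.

Differentiating the normalization gives $\ell_a(B)=0$ for $a\neq *$. It also gives $D_{a'}D_aN=O(1)$ and, because $\int U^pZ_a=0$, $D_aN=o(1)$. The rest follows by dominated convergence.

(b) Put $P_1=|\nabla Q|^2_{g_\xi}-4Q$ and $P_2=\Delta_{g_\xi}Q+2n$. These are smooth on $M\times M$. For $|x|<\delta_*$ we have $P_1=0$ and $P_2=O(|x|^{2n})$. By conformal covariance,
$$r=N\Lambda_\xi^p\big[-P_1f_\mu''(Q)+P_2f_\mu'(Q)+\alpha_nS_{g_\xi}f_\mu(Q)\big]+(N^{1-p}-1)B^p.$$
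This formula and its derivatives give
$$r=\alpha_n\Lambda_\xi^pS_{g_\xi}U_\mu\mathbf 1_{|x|<\delta_*}+O(\mu^s),\qquad |D_ar|\le CB+o(1)B^p.\tag{2.7}$$
Since $D_ar=LY_a-pB^{p-1}Y_a$, the pointwise bounds follow. By (2.3) and the inequality $2m+4>n$,
$$|\rho r|_2^2\le C\int_{|x|<\delta_*}\Big(\sum_j|H_j|^2\rho^{2j-2}+\rho^{2m}\Big)U_\mu^2\,dx+C\mu^{n-2}\le CA.$$

(c) The first claim follows from (2.7), since $J_0''(B)Y_a=D_ar$.

For the second, let $\chi$ be a radial cutoff supported in $|x|<\delta_*$ and equal to $1$ near $0$. Put $\hat Z=\chi\,\mu^{-s}Z_a(x/\mu)$. Rescaling and dominated convergence give $|(Y_a-\Lambda_\xi\hat Z)/\rho|_2=o(1)$. So (b) and (2.7) yield
$$\int rY_a=\alpha_n\int S_{g_\xi}U_\mu\hat Z\,dx+o(A^{1/2}).$$
The function $U_\mu\hat Z$ is radial, or is $x_a$ times a radial function. Its Hessian is therefore pointwise a combination of $\delta_{il}$, $x_ix_l$ and $\delta_{ia}x_l+\delta_{la}x_i$. Each of these is orthogonal to $H$. After two integrations by parts, the leading term of (2.3) contributes zero.

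By Cauchy–Schwarz, the remainder in (2.3) contributes at most
$$C\int_{|x|<\delta_*}\Big(\sum_j|H_j||x|^j+|x|^{m-1}\Big)U_\mu^2\le CA^{1/2}|\rho B|_2+C\mu^{m+1}=o(A^{1/2}).$$
Here we used $s<m+1<n-2$. ∎

An index $i$ will refer to the parameters $z_i=(\mu_i,\xi_i)$.

**Lemma 2.2.** *Let $\Psi_i=L^{-1}\big(\frac{\rho_i}{\mu_i}B_i^p\big)$. Then*
$$\Psi_i\asymp B_i,\qquad L^{-1}(B_i^p+B_i)\le CB_i,\qquad \int B_i^pB_j\asymp\int\frac{\rho_i}{\mu_i}B_i^pB_j\asymp q_{ij},\qquad\int B_iB_j\le Cq_{ij}.$$
*If $\mu_i,\mu_j\le t$, then $\int_{d(\xi_i,\cdot)\le t}B_iB_j\le Ct^2q_{ij}$.*

*Proof.* The lower bounds follow by integrating over $d(\xi_i,\cdot)\le\mu_i$. The pointwise upper bounds follow from (2.2) with exponents $n+1$ and $n-2$.

Next, $B_j\le C\mu_j^s\min\{\mu_j^{2-n},d(\xi_j,\cdot)^{2-n}\}$. Hence
$$\int\frac{\rho_i}{\mu_i}B_i^pB_j\le C(\mu_i\mu_j)^s\min\{\mu_j^{2-n},(\mu_i+d_{ij})^{2-n}\}\le Cq_{ij}.$$
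Assuming by symmetry that $\mu_j\le\mu_i$, (2.2) also gives $\int B_iB_j\le C(\mu_i+\mu_j+d_{ij})^2q_{ij}$. This proves the fourth estimate, and the last one when $d_{ij}\le2t$. If $d_{ij}>2t$, then $B_j\le C\mu_j^sd_{ij}^{2-n}$ on the ball, and the integral of $B_i$ over the ball is at most $C\mu_i^st^2$. ∎

## 3. Test functions below the energy of the sphere

Let $G_\xi$ be the Green function of $L_{g_\xi}$ with pole $\xi$, normalized by $|x|^{n-2}G_\xi\to1$. By (2.2) and interior elliptic estimates,
$$|\nabla^l(G_\xi-|x|^{2-n})|\le C|x|^{3-n-l},\qquad l\le2.\tag{3.1}$$
Let $\chi_\delta=\chi(|x|/\delta)$ be a standard cutoff, equal to $1$ for $|x|\le\delta$ and to $0$ for $|x|\ge2\delta$. Put $\kappa=U(0)$.

The following is the main test function estimate of [5], in our normalization. The construction and estimate are also presented in [7, §3], in the version with boundary.

**Theorem A (Brendle).** *There are $\theta,C>0$ and $\delta_0\in(0,\delta_*/2)$, depending only on $(M,g)$, with the following property. For $\xi\in M$ and $0<2\mu\le\delta\le\delta_0$ there is a smooth function $w$ with*
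$$|\nabla^lw|\le C\sum_{j=2}^m|H_j|(\mu+|x|)^{j-l}U_\mu,\qquad l\le2,\tag{3.2}$$
*such that $\bar v=\Lambda_\xi\big[\chi_\delta(U_\mu+w)+(1-\chi_\delta)\kappa\mu^sG_\xi\big]$ satisfies*
$$\begin{aligned}\|\bar v\|^2\le{}&\Theta^{2/n}|\bar v|_{p+1}^2-\theta\mu^{n-2}\sum_{j=2}^m|H_j|^2\int_{|x|<\delta}(\mu+|x|)^{2j+2-2n}dx\\&-\mu^{n-2}\Big[I(\xi,\delta)-C\sum_{j=2}^m|H_j|\delta^{j+2-n}-C\delta^{2m+4-n}-C\delta^{-n}\mu^2\Big].\end{aligned}\tag{3.3}$$
*Here $I(\xi,\delta)$ is a flux integral over $|x|=\delta$, formed from $G_\xi$, $g_\xi$ and their first derivatives. In particular it is continuous in $\xi$. If $H=0$ at $\xi$, then $(M\setminus\{\xi\},G_\xi^{p-1}g_\xi)$ is scalar flat and asymptotically flat of order greater than $s$, and $\lim_{\delta\to0}I(\xi,\delta)$ is a positive multiple of its ADM mass.*

**Theorem B (positive mass).** *A complete asymptotically flat $n$-manifold of order greater than $s$, with nonnegative integrable scalar curvature, has positive ADM mass unless it is Euclidean space.*

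Theorem B is due to Schoen–Yau [21] for $n\le7$ and to Witten [24] for spin manifolds. For all dimensions see Schoen–Yau [22] and Brendle–Wang [8]. For general asymptotics and rigidity see also [14, §10] and [13].

Since $M$ is not conformally the sphere, Theorem B gives $\lim_{\delta\to0}I(\xi,\delta)>0$ at every point where $H=0$. This is our only use of Theorem B.

**Proposition 3.1.** *For every $z$ with $\mu$ small enough there is a smooth function $v=v_z$ such that:*

(a) *$v\asymp B$, $|Lv|\le C(B^p+B)$, $\|v-B\|^2\le CA$, and $\ell_a(v)=0$ for $a\ne*$;*

(b) *$\max_{t>0}J_0(tv)\le E-cA$;*

(c) *any two of these functions satisfy $\langle v_i,v_j\rangle\le(1+\frac1n)\int v_i^pv_j$.*

No continuity of $v_z$ in $z$ is claimed or needed.

*Proof.* Let $\delta_1\le\delta_0$ be small; it is fixed in Step 4. In this proof $C'$ denotes constants independent of $\delta_1$. The constants $c,C$, the terms $o(1)$ and the smallness of $\mu$ may depend on $\delta_1$.

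*Step 1: choice of $\delta$.* We claim that each $\xi_0\in M$ has a neighborhood and a number $\delta\le\delta_1$ for which, for small $\mu$,
$$\|\bar v\|^2\le\Theta^{2/n}|\bar v|_{p+1}^2-cA.\tag{3.4}$$

If $H\ne0$ at $\xi_0$, take $\delta=\delta_1$. The integrals in (3.3) diverge as $\mu\to0$, because $2j+2-2n\le-n$. They therefore absorb the bracket, uniformly near $\xi_0$.

If $H=0$ at $\xi_0$, choose $\delta\le\delta_1$ with $I(\xi_0,\delta)>C\delta^{2m+4-n}$. By continuity, the bracket has a positive lower bound for $\xi$ near $\xi_0$ and $\mu$ small.

In both cases, enlarging the domain of integration from $|x|<\delta$ to $|x|<\delta_*$ changes the integrals by a bounded amount. This proves the claim. By compactness, (3.4) holds for all $\xi$, with $\delta=\delta(\xi)\le\delta_1$ taking finitely many values.

*Step 2: pointwise bounds.* Assume $\mu\le\delta^2$. For $|x|\le2\delta$, (3.2) gives $|\nabla^lw|\le C'\rho^{2-l}U_\mu$. For $\delta_1$ small it follows that $B/C'\le\bar v\le C'B$ on $M$. We estimate $L\bar v-\bar v^p$ in three regions.

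* For $|x|\le\delta$, each of $L_{g_\xi}U_\mu-U_\mu^p$, $L_{g_\xi}w$ and $U_\mu^{p-1}w$ is bounded by $C'B$.
* For $\delta\le|x|\le2\delta$, (3.1) gives $|\nabla^l(U_\mu+w-\kappa\mu^sG_\xi)|\le C'\delta^{1-l}B$. Hence $|L\bar v|\le C'\delta^{-1}B$.
* Elsewhere $L\bar v=0$.

In the last two regions $\bar v^p=o(1)B$. Therefore
$$|L\bar v-\bar v^p|\le C'\delta^{-1}B\,\mathbf 1_{|x|\le2\delta}+o(1)(B^p+B).\tag{3.5}$$
Moreover $\bar v-B$ is the sum of $\Lambda_\xi\chi_\delta(w+(1-N)U_\mu)$ and a function which is $O(\mu^s)$ in $C^1$. So (3.2) gives $\|\bar v-B\|^2\le CA$. By (3.4),
$$\max_{t>0}J_0(t\bar v)=\frac1n\Big(\frac{\|\bar v\|^2}{|\bar v|^2_{p+1}}\Big)^{n/2}\le E-cA.\tag{3.6}$$

*Step 3: orthogonality.* For $a\ne*$ we have $\ell_a(\bar v)=\ell_a(\bar v-B)=O(A^{1/2})$. By Lemma 2.1(a) there is $\zeta=\sum_{a\ne*}c_aY_a$, with $c_a=O(A^{1/2})$, such that $v=\bar v+\zeta$ satisfies $\ell_a(v)=0$ for $a\neq*$. By Lemma 2.1, $v$ satisfies (a), the bounds $B/C'\le v\le C'B$, and (3.5).

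The maximum of $J_0(tv)$ is attained where $t^{p-1}=\|v\|^2/\int v^{p+1}$, so at some $t=1+O(A^{1/2})$. Every point of the segment from $t\bar v$ to $tv$ has the form $B+\psi$ with $\|\psi\|\le CA^{1/2}$. By (2.1) and Lemma 2.1(c),
$$J_0'(B+\psi)\zeta=\int r\zeta+J_0''(B)[\zeta,\psi]+O(\|\psi\|^p\|\zeta\|)=o(A).$$
Thus $J_0(tv)=J_0(t\bar v)+o(A)$, and (3.6) gives (b).

*Step 4: interaction.* By (3.5) for $v_i$ and Lemma 2.2,
$$\Big|\langle v_i,v_j\rangle-\int v_i^pv_j\Big|\le(C'\delta_1+o(1))q_{ij},\qquad\int v_i^pv_j\ge q_{ij}/C'.$$
Fix $\delta_1$ small, and then take the scales small. This gives (c). ∎

## 4. Estimates independent of the number of bubbles

For $\mathbf z=(z_1,\dots,z_k)$ define
$$\sigma=\sum_iB_i,\qquad\tau(\mathbf z)=\sum_iA(z_i)+\sum_{i\ne j}q_{ij},\qquad\mathcal C_k=\{\mathbf z:\tau(\mathbf z)<\tau_0\}.$$
The set $\mathcal C_k$ is open in $((0,\infty)\times M)^k$, and $\mu_i^{n-2}<\tau_0$ on it. We always assume $\mathbf z\in\mathcal C_k$ and $\lambda=\varepsilon k^{1-2/s}\le c_0$. The constants $\tau_0$ and then $c_0$ are chosen small, depending only on $(M,g)$. Note that $\varepsilon\le\lambda$.

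Since $M$ is bounded, $q_{ij}\ge c(\mu_i\mu_j)^s$. Hence $(\sum\mu_i^s)^2\le C\tau$. Hölder's inequality and Lemma 2.2 now give
$$\varepsilon\int\sigma^2\le C\varepsilon\Big(\sum_i\mu_i^2+\tau\Big)\le C\varepsilon\big(k^{1-2/s}\tau^{1/s}+\tau\big)\le C\lambda\tau^{1/s}.\tag{4.1}$$
This is the only way in which $k$ enters the constants of Theorem 1.

By Schur's test, a matrix with zero diagonal blocks and off-diagonal blocks $O(q_{ij})$ has operator norm $O(\tau)$. By Lemmas 2.1 and 2.2, the matrix $(\langle Y_{ia},Y_{ja'}\rangle)$ is therefore uniformly bounded. Likewise $(\ell_{ia}(Y_{ja'}))$ has a uniformly bounded inverse, and so does its submatrix with $a,a'\neq*$.

Consequently, for each vector $b=(b_{ia})$ there is a unique $y[b]\in\operatorname{span}\{Y_{ia}\}$ with $\ell_{ia}(y[b])=b_{ia}$ for all $i,a$. With $|b|$ the Euclidean norm,
$$\|y[b]\|\le C|b|,\qquad|y[b]|\le C|b|\,\sigma\quad\text{pointwise}.\tag{4.2}$$

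**Lemma 4.1.** *For all $\phi\in H^1$,*
$$\sum_i\int\frac{\rho_i}{\mu_i}\,\frac{B_i^p}{\sigma}\,\phi^2\le C\|\phi\|^2.\tag{4.3}$$
*Moreover*
$$\int\Big(\sigma^{p+1}-\sum_iB_i^{p+1}\Big)\le C\tau.\tag{4.4}$$

*Proof.* Let $\Psi=\sum\Psi_i$, so that $\Psi\asymp\sigma$. The identity
$$\|\phi\|^2-\int\frac{L\Psi}{\Psi}\phi^2=\int\Psi^2|\nabla(\phi/\Psi)|^2$$
gives (4.3).

For (4.4), put $\psi_j=\min\{\Psi_j,\sum_{i\ne j}\Psi_i\}$. A minimum of two supersolutions is a supersolution. Hence $\langle\psi_j,f\rangle\ge0$ and $\langle\Psi_j,f\rangle\ge0$ for all $0\le f\in H^1$. It follows that
$$\langle\psi_j,\psi_l\rangle\le\langle\psi_j,\Psi_l\rangle\le\langle\Psi_j,\Psi_l\rangle\le Cq_{jl}\quad(j\ne l),$$
$$\|\psi_j\|^2\le\langle\psi_j,\Psi_j\rangle\le\sum_{i\ne j}\langle\Psi_i,\Psi_j\rangle\le C\sum_{i\ne j}q_{ij}.$$
So $\|\sum\psi_j\|^2\le C\tau$.

Write $\sigma=\hat B+\sigma'$ with $\hat B=\max_iB_i$. At each point, every term $B_j$ of $\sigma'$ is at most some other $B_i$, and so is at most $C\psi_j$. Thus $\sigma'\le C\sum\psi_j$, and Sobolev's inequality gives $\int(\sigma')^{p+1}\le C\tau$. Also $\int\hat B^p\sigma'\le\sum_{i\ne j}\int B_i^pB_j\le C\tau$. Since
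$$\sigma^{p+1}-\hat B^{p+1}\le C\big(\hat B^p\sigma'+(\sigma')^{p+1}\big),$$
we obtain (4.4). ∎

Put $\omega=1-\sigma^{-p}\sum B_i^p\in[0,1]$. By (4.4), $\int\omega\sigma^{p+1}\le C\tau$. Hence
$$\sigma^{p-1}=\sum_i\frac{B_i^p}\sigma+\omega\sigma^{p-1},\qquad|\omega\sigma^{p-1}|_{n/2}\le C\tau^{2/n},\qquad|\omega\sigma^p|_{\frac{p+1}p}\le C\tau^{1/2}.\tag{4.5}$$

**Lemma 4.2.** *We have*
$$\|J_\varepsilon''(\sigma)\|\le C,\qquad\sum_{i,a}\ell_{ia}(\phi)^2\le C\|\phi\|^2,\qquad\|J_\varepsilon'(\sigma)\|_*\le C(\tau^{1/2}+\varepsilon|\sigma|_2)\le C(\tau^{1/2}+\lambda).$$
*These bounds also hold for $\varepsilon=0$.*

*Proof.* The first bound follows from (4.3) and (4.5). For the second, use (4.3) together with
$$\ell_{ia}(\phi)^2\le C\int B_i^p\sigma\cdot\int \frac{B_i^p}{\sigma}\phi^2,\qquad\int B_i^p\sigma\le\Theta+C\tau.$$
For the third, write $J_\varepsilon'(\sigma)=\sum r_i-\omega\sigma^p+\varepsilon h\sigma$. By Lemmas 2.1(b) and 2.2,
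$$\Big\|\sum r_i\Big\|_*^2=\sum_{i,j}\int r_iL^{-1}r_j\le C\sum_iA(z_i)+C\sum_{i\ne j}\int B_iB_j\le C\tau.$$
Now apply (4.5) and (4.1). ∎

Define
$$X=\{\phi:\ell_{ia}(\phi)=0\text{ for all }i\text{ and all }a\ne*\},$$
$$X^+=\{\phi\in X:\ell_{i*}(\phi)=0\text{ for all }i\},\qquad X^-=X\cap\operatorname{span}\{Y_{ia}\}.$$
These spaces do not depend on the frames, and $X=X^+\oplus X^-$.

**Proposition 4.3.** *We have $J_\varepsilon''(\sigma)[\phi,\phi]\ge c\|\phi\|^2$ on $X^+$, and $J_\varepsilon''(\sigma)[\phi,\phi]\le-c\|\phi\|^2$ on $X^-$.*

*Proof. Step 1: one bubble.* If $\mu$ is small and $\ell_a(\phi)=0$ for all $a$, including $*$, then
$$p\int B^{p-1}\phi^2\le\tfrac n{n+2}\|\phi\|^2.\tag{4.6}$$
Otherwise, take counterexamples with $\|\phi\|=1$ and $\mu\to0$. A subsequence of $\mu^s\phi(\mu x)$ converges weakly in $H^1_{\rm loc}$ to some $\phi_\infty\in D^{1,2}(\mathbb R^n)$. Pairing with rescaled test functions shows that $|\nabla\phi_\infty|_2\le1$. Rellich's theorem, with Hölder's inequality on the tails, gives
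$$p\int U^{p-1}\phi_\infty^2\ge\tfrac n{n+2},\qquad\int U^{p-1}Z_a\phi_\infty=0\quad\text{for all }a.$$
But these orthogonality conditions imply $p\int U^{p-1}\phi_\infty^2\le\frac n{n+4}|\nabla\phi_\infty|_2^2$, by the classical spectral gap [3], [19, Appendix D]. This is a contradiction.

*Step 2: almost orthogonality.* Fix $R>1$. Put
$$\Omega_i=\{\rho_i\le R\mu_i\},\qquad V_i=\frac{B_i^p}\sigma\mathbf 1_{\Omega_i},\qquad T_i:H^1\to L^2,\quad T_i\phi=V_i^{1/2}\phi .$$
Let $\Pi_i$ be the orthogonal projection onto the span of all the functions $L^{-1}(B_i^{p-1}Y_{ia})$, and let $\Pi_i^\perp=1-\Pi_i$. Since $V_i\le B_i^{p-1}$, we have $\|T_i\|\le C$, and (4.6) gives $p\|T_i\Pi_i^\perp\|^2\le\frac n{n+2}$.

A unit vector $f$ in the range of $\Pi_i$ has bounded coefficients, as one sees by pairing it with the $Y_{ia}$. Hence $|Lf|\le CB_i^p$ and $|f|\le CB_i$. Since $V_iB_j\le B_i^p$, Lemma 2.2 gives, for $i\neq j$,
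$$\|\Pi_i\Pi_j\|\le Cq_{ij},\qquad\|T_i\Pi_j\|^2\le C\int V_iB_j^2\le Cq_{ij}.$$

We claim that also $\|T_iT_j^*\|^2\le C_Rq_{ij}$. Taking adjoints, we may assume $\mu_j\le\mu_i$. For $f\in L^2$, Cauchy–Schwarz for the positive kernel of $L^{-1}$ gives
$$|T_j^*f|^2=|L^{-1}(V_j^{1/2}f)|^2\le L^{-1}(B_j^p)\;L^{-1}\Big(\frac{f^2\mathbf 1_{\Omega_j}}{\sigma}\Big)\le CB_j\,L^{-1}\Big(\frac{f^2\mathbf 1_{\Omega_j}}{B_j}\Big).$$
Multiply by $V_i$, integrate, and use the symmetry of $L^{-1}$:
$$|T_iT_j^*f|_2^2\le C\int_{\Omega_j}\frac{L^{-1}(B_i^p)}{B_j}f^2\le C\sup_{\Omega_j}\frac{B_i}{B_j}\;|f|_2^2.$$
On $\Omega_j$ we have $B_j\ge c_R\mu_j^{-s}$ and $\rho_i\ge c_R(\mu_i+\mu_j+d_{ij})$. So $B_i/B_j\le C_Rq_{ij}$ there, which proves the claim.

Expanding the product now gives $\|T_i\Pi_i^\perp\Pi_j^\perp T_j^*\|^2\le C_Rq_{ij}$ for $i\ne j$. Let $T=(T_i\Pi_i^\perp)_i:H^1\to(L^2)^k$. Splitting $TT^*$ into its diagonal and off-diagonal blocks,
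$$p\|T\|^2=p\|TT^*\|\le\frac n{n+2}+p\Big(\sum_{i\ne j}\|T_i\Pi_i^\perp\Pi_j^\perp T_j^*\|^2\Big)^{1/2}\le\frac n{n+2}+C_R\tau^{1/2}.$$

*Step 3: the space $X^+$.* If $\phi\in X^+$, then $\Pi_i^\perp\phi=\phi$ for all $i$. Decompose $\sigma^{p-1}$ as in (4.5). Use Step 2 on the sets $\Omega_i$ and (4.3) on their complements. This gives
$$p\int\sigma^{p-1}\phi^2\le\Big(\frac n{n+2}+C_R\tau^{1/2}+\frac CR+C\tau^{2/n}\Big)\|\phi\|^2.$$
Fix $R$ large, and then take $\tau_0$ and $c_0$ small. The first assertion follows.

*Step 4: the space $X^-$.* For $t\in\mathbb R^k$ let $f_t=\sum t_iB_i$. By Lemma 2.1(a), Schur's test and (4.2), the element of $X^-$ with $\ell_{i*}=\Theta t_i$ differs from $f_t$ by $O(\tau|t|)$ in norm. We have $\|f_t\|^2=(\Theta+O(\tau^{1/2}))|t|^2$. By (4.4),
$$\int\sigma^{p-1}f_t^2\ge\Theta|t|^2-|t|^2\int\sigma^{p-1}\Big(\sigma^2-\sum B_i^2\Big)\ge(\Theta-C\tau)|t|^2.$$
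Since $p>1$ and $J_\varepsilon''(\sigma)$ is uniformly bounded, the second assertion follows. ∎

## 5. The reduced energy and its upper bound

**Proposition 5.1.** *There is $\eta>0$, depending only on $(M,g)$, such that the following holds for small $\tau_0$ and $c_0$. For each $\mathbf z\in\mathcal C_k$ there is a unique $\phi_{\mathbf z}\in X$ with $\|\phi_{\mathbf z}\|\le\eta$ and $J_\varepsilon'(\sigma+\phi_{\mathbf z})|_X=0$. Put*
$$u_{\mathbf z}=\sigma+\phi_{\mathbf z},\qquad F_k(\mathbf z)=J_\varepsilon(u_{\mathbf z}).$$

(a) *$\|\phi_{\mathbf z}\|\le C(\tau^{1/2}+\lambda)\le\eta/4$.*

(b) *If $\phi\in X$ and $\|\phi\|\le\eta$, then $|F_k(\mathbf z)-J_\varepsilon(\sigma+\phi)|\le C\|J_\varepsilon'(\sigma+\phi)\|_*^2$.*

(c) *If $\|\phi\|\le\eta$ and $\phi-\phi_{\mathbf z}\in X^+$, then $F_k(\mathbf z)\le J_\varepsilon(\sigma+\phi)$.*

(d) *$F_k$ is $C^1$. If $\mathbf z$ is a critical point of $F_k$, then $u_{\mathbf z}$ is a $C^{2,\alpha}$ solution of (1.1).*

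*Proof.* Write $\phi=\phi^++\phi^-\in X^+\oplus X^-$. By Proposition 4.3,
$$J_\varepsilon''(\sigma)[\phi,\phi^+-\phi^-]\ge c\big(\|\phi^+\|^2+\|\phi^-\|^2\big).$$
So the self-adjoint operator on $X$ defined by $J_\varepsilon''(\sigma)$ has a uniformly bounded inverse. By (2.1) and Lemma 4.2, the contraction principle applies in a ball of fixed small radius $\eta$. It gives existence, uniqueness, and
$$\|\phi-\phi_{\mathbf z}\|\le C\|J_\varepsilon'(\sigma+\phi)\|_*\qquad(\phi\in X,\ \|\phi\|\le\eta).$$
Taking $\phi=0$ gives (a). Taylor's formula at $u_{\mathbf z}$ gives (b). For $\eta$ small, (2.1) shows that the Hessian is positive on $X^+$ throughout the ball, which gives (c).

For (d), there are multipliers $\beta_{ia}$ such that
$$J_\varepsilon'(u_{\mathbf z})=\sum_{i,\,a\ne*}\beta_{ia}\ell_{ia},\qquad\ell_{ia}(\phi_{\mathbf z})=0\quad(a\ne*).\tag{5.1}$$
The linearization of this system in $(\phi,\beta)$ is invertible, because the Hessian is invertible on $X$ and the $\ell_{ia}$ are independent. By the implicit function theorem $\phi_{\mathbf z}$ is $C^1$ in $\mathbf z$. Differentiating $F_k$ and the constraints gives
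$$D_{ja'}F_k=\sum_{i,\,a\ne*}\beta_{ia}\big[\ell_{ia}(Y_{ja'})-(D_{ja'}\ell_{ia})(\phi_{\mathbf z})\big].$$
The last term in the bracket vanishes for $i\ne j$. For $i=j$ it is $O(\|\phi_{\mathbf z}\|)$, by Lemma 2.1(a). So the matrix in brackets is invertible, and $\beta=0$ at a critical point.

Then $u_{\mathbf z}$ is a critical point of $J_\varepsilon$. It is nonzero, since $\ell_{1*}(u_{\mathbf z})\ge\Theta/2$. It is nonnegative, since $L+\varepsilon h$ is coercive. Standard regularity for critical equations and the strong maximum principle finish the proof. ∎

For $k=0$ we set $\sigma=u_{\mathbf z}=0$, $X=H^1$ and $F_0=0$. The uniqueness statement remains true.

**Lemma 5.2.** *There is $\eta_1>0$, depending only on $(M,g)$, with the following property. For $\mathbf z\in\mathcal C_k$ and $b\in\mathbb R^k$ with $|b|\le\eta_1$, there is a function $\mathcal T=\mathcal T(\mathbf z,b)$ such that*
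$$\mathcal T-\sigma\in X,\qquad\ell_{i*}(\mathcal T-\sigma)=b_i,\qquad\|\mathcal T-\sigma\|\le C(|b|+\tau^{1/2}),\qquad|\mathcal T|\le C\sigma,$$
*and $J_0(\mathcal T)\le kE-c\tau$.*

*Proof.* Take $v_i$ from Proposition 3.1, and define $t_i$ by $t_i\ell_{i*}(v_i)=\Theta+b_i$. Then $|t_i-1|\le C(|b_i|+A(z_i)^{1/2})$. Let $\mathcal V=\sum t_iv_i$. By Proposition 3.1(a) and Lemma 2.2,
$$\|\mathcal V-\sigma\|^2\le\sum_i\|t_iv_i-B_i\|^2+C\sum_{i\ne j}q_{ij}\le C(|b|^2+\tau).$$

We use the following inequality of Bahri–Coron type, for $x_i\ge0$:
$$\Big(\sum x_i\Big)^{p+1}\ge\sum x_i^{p+1}+p\sum_{i\ne j}x_i^px_j .$$
To prove it, normalize $\sum x_i=1$. The right side is then $\sum x_i\big(px_i^{p-1}-(p-1)x_i^p\big)$, and $px^{p-1}-(p-1)x^p\le1$ on $[0,1]$.

Since $\frac p{p+1}=\frac12+\frac1n$, this inequality and Proposition 3.1(c) give
$$J_0(\mathcal V)\le\sum_iJ_0(t_iv_i)+\sum_{i\ne j}\Big[\Big(\frac12+\frac1{2n}\Big)t_it_j-\Big(\frac12+\frac1n\Big)t_i^pt_j\Big]\int v_i^pv_j .$$
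For small $\eta_1$ and $\tau_0$ each bracket is at most $-\frac1{4n}$. By Proposition 3.1(b) and Lemma 2.2, $J_0(\mathcal V)\le kE-c\tau$.

The numbers $\ell_{ia}(t_iv_i-B_i)$ have exactly the values required of $\ell_{ia}(\mathcal T-\sigma)$. The other bubbles contribute $O(\sum_{j\ne i}q_{ij})$ to $\ell_{ia}(\mathcal V-\sigma)$. These errors form a vector $b'$ with $|b'|\le C\tau$. Put $\mathcal T=\mathcal V-y[b']$. By (4.2), $\mathcal T$ has the first four properties.

By Lemma 4.2 and (2.1), $\|J_0'\|_*\le C(|b|+\tau^{1/2})$ on the segment from $\mathcal V$ to $\mathcal T$. Hence
$$J_0(\mathcal T)\le kE-c\tau+C(|b|+\tau^{1/2})\tau.$$
The last term is absorbed when $\eta_1$ and $\tau_0$ are small. ∎

Apply the lemma with $b_i=\ell_{i*}(\phi_{\mathbf z})$. By Lemma 4.2 and Proposition 5.1(a), $|b|\le C(\tau_0^{1/2}+c_0)$. We take $\tau_0$ and $c_0$ so small that this bound implies $|b|\le\eta_1$ and $\|\mathcal T-\sigma\|\le\eta/4$. Proposition 5.1(c) and (4.1) then give the key estimate
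$$F_k(\mathbf z)\le kE-c\tau+C\varepsilon\int h_+\sigma^2\le kE-c\tau+C\lambda\tau^{1/s}.\tag{5.2}$$
Since $\frac s{s-1}=\frac{n-2}{n-4}$, after decreasing $c_0$ we have
$$F_k(\mathbf z)\ge kE\quad\Longrightarrow\quad\tau(\mathbf z)\le C\lambda^{\frac{n-2}{n-4}}\le\frac{\tau_0}2\quad\text{and}\quad F_k(\mathbf z)\le kE+C\lambda^{\frac{n-2}{n-4}}.\tag{5.3}$$

## 6. Proofs of the theorems

Let $F_k^*=\sup_{\mathcal C_k}F_k$, which is finite by (5.2), and let $F_0^*=0$. The condition $\lambda\le c_0$ for $k$ implies the same condition for all smaller integers. In the next two lemmas $\varepsilon$ and $k$ are fixed, and the terms $O(\cdot)$ and $o(\cdot)$ may depend on them.

**Lemma 6.1 (adding a bubble).** *Let $u=u_{\mathbf z}$, where $\mathbf z\in\mathcal C_{k-1}$ maximizes $F_{k-1}$; if $k=1$, let $u=0$. Suppose that some $\xi\in M$ satisfies $h(\xi)>0$ and, if $n=6$, also $u(\xi)<\varepsilon h(\xi)/2$. Then $F_k^*>F_{k-1}^*+E$.*

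*Proof.* Let $z=(\mu,\xi)$ and $B=B_z$, and let $\mu\to0$. Then $(\mathbf z,z)\in\mathcal C_k$ for small $\mu$.

The function $u$ is bounded and $J_\varepsilon'(u)=0$. Since $p\le2$,
$$0\le(u+B)^p-u^p-B^p\le pu^{p-1}B.$$
So $J_\varepsilon'(u+B)=O(B)$ pointwise. By Hardy's inequality and (2.6), $\|J_\varepsilon'(u+B)\|_*=o(\mu)$.

Since $\phi_{\mathbf z}$ is bounded, $\ell_{ka}(\phi_{\mathbf z})=O(\mu^s)$. By (4.2), a correction of norm $O(\mu^s)=o(\mu)$ puts $\phi_{\mathbf z}$ in the space $X$ of the configuration $(\mathbf z,z)$. Proposition 5.1(b) therefore gives
$$F_k(\mathbf z,z)=J_\varepsilon(u+B)+o(\mu^2).$$

Using the equation for $u$,
$$J_\varepsilon(u+B)-J_\varepsilon(u)-J_\varepsilon(B)=\int\Big(u^pB-\frac{(u+B)^{p+1}-u^{p+1}-B^{p+1}}{p+1}\Big).$$
If $n\ge7$, the right side is $O(\int (B+B^p))=O(\mu^s)=o(\mu^2)$. If $n=6$, it equals $-\int uB^2$. Finally,
$$J_\varepsilon(B)=E+\frac12\int rB+\frac\varepsilon2\int hB^2,\tag{6.1}$$
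and $\int rB=o(\mu^2)$ by Lemma 2.1(b) and (2.6). Altogether,
$$F_k(\mathbf z,z)=F_{k-1}^*+E+\nu\Big(\frac{\varepsilon h(\xi)}2-u(\xi)\mathbf 1_{n=6}\Big)\mu^2+o(\mu^2).$$
The coefficient of $\mu^2$ is positive. ∎

**Lemma 6.2 (attainment).** *If $F_k^*>F_l^*+(k-l)E$ for all $0\le l<k$, then $F_k^*$ is attained in $\mathcal C_k$.*

*Proof.* Take a maximizing sequence $\mathbf z$; we omit the sequence index. Since $F_k^*>kE$, (5.3) gives $\tau(\mathbf z)\le\tau_0/2$ eventually. Pass to a subsequence along which all $\mu_i$ and $\xi_i$ converge and $\phi_{\mathbf z}\rightharpoonup\phi$. Let $\mathcal I=\{i:\mu_i\to0\}$. If $\mathcal I$ is empty, the limit lies in $\mathcal C_k$ and we are done.

Suppose $\mathcal I\ne\emptyset$. The remaining parameters converge to some $\mathbf z'\in\mathcal C_l$, where $l=k-|\mathcal I|$. The functionals $\ell_{ia}$ converge in norm for $i\notin\mathcal I$, and converge weakly to $0$ for $i\in\mathcal I$. The multipliers in (5.1) are bounded, as one sees by testing with the functions $y[b]$. Also $J_\varepsilon'$ is weakly sequentially continuous. So we may pass to the limit in (5.1), and uniqueness in Proposition 5.1 gives $\phi=\phi_{\mathbf z'}$.

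Let $\mathbf z_{\mathcal I}=(z_i)_{i\in\mathcal I}$ and $\sigma_{\mathcal I}=\sum_{i\in\mathcal I}B_i$. Apply Lemma 5.2 to this subconfiguration, and put
$$\mathcal T=\mathcal T\big(\mathbf z_{\mathcal I},(\ell_{i*}(\phi_{\mathbf z}))_{i\in\mathcal I}\big).$$
This sequence is bounded in $H^1$ and $|\mathcal T|\le C\sigma_{\mathcal I}$. So $\mathcal T\to0$ weakly in $H^1$ and strongly in $L^2$. In $H^1$ we have
$$u_{\mathbf z'}+\mathcal T-u_{\mathbf z}=\phi_{\mathbf z'}+(\mathcal T-\sigma_{\mathcal I}-\phi_{\mathbf z})+o(1).$$

Every $\ell_{ia}$ of this expression tends to $0$. For $i\notin\mathcal I$ this holds because the expression tends weakly to $0$. For $i\in\mathcal I$, the functional $\ell_{ia}$ vanishes on the term in parentheses, and $\ell_{ia}(\phi_{\mathbf z'})\to0$.

After a correction of norm $o(1)$, given by (4.2), the expression therefore lies in $X^+$. Also $\|u_{\mathbf z'}+\mathcal T-\sigma\|\le\eta/2+o(1)$. Proposition 5.1(c), the Brezis–Lieb lemma and Lemma 5.2 give
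$$F_k(\mathbf z)\le J_\varepsilon(u_{\mathbf z'}+\mathcal T)+o(1)=F_l(\mathbf z')+J_0(\mathcal T)+o(1)\le F_l^*+(k-l)E+o(1).$$
This contradicts the hypothesis. ∎

### Proof of Theorem 1

We prove by induction on $l=1,\dots,k$ the statement
$$F_l^*>F_{l-1}^*+E,\quad\text{and }F_l^*\text{ is attained in }\mathcal C_l.\tag{6.2}$$
If $n\ge7$ or $l=1$, any point with $h(\xi)>0$ is admissible in Lemma 6.1. This gives the inequality. Together with the preceding inequalities, it verifies the hypothesis of Lemma 6.2, which gives attainment.

Let $\mathbf z$ maximize $F_k$. Since $\mathcal C_k$ is open, $u_{k,\varepsilon}=u_{\mathbf z}$ solves (1.1) by Proposition 5.1(d). Since $F_k^*>kE$, (1.2) and (1.3) follow from (5.3) and Proposition 5.1(a), for $c_0$ small. Here we use $\lambda^2\le\lambda^{(n-2)/(n-4)}$. ∎

### Proof of Theorem 2

Here $s=p=2$ and $\lambda=\varepsilon$. In this proof constants may also depend on $h$. The induction (6.2) continues as long as Lemma 6.1 applies. So let $u=u_{\mathbf z}$, where $\mathbf z$ maximizes $F_l$, $F_l^*>lE$ and $1\le l\le c_1|\ln\varepsilon|$. We must find a point $\xi$ with $u(\xi)<\varepsilon h(\xi)/2$.

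By (W), $|W|\ge c$ on an open neighborhood $\mathcal N$ of $\overline{\{h>0\}}$. By (5.3), $\mu_i^4\le\tau\le C\varepsilon^2$. For small $\varepsilon$ we therefore have:

* if $\xi_i\in\mathcal N$, then $A(z_i)\ge c\mu_i^4|\ln\mu_i|\ge c\mu_i^4|\ln\varepsilon|$;
* if $\xi_i\notin\mathcal N$, then $\int h_+B_i^2\le C\mu_i^4\le CA(z_i)$.

The first inequality in (5.2), Lemma 2.2 and Cauchy–Schwarz give
$$c\tau\le C\varepsilon\Big(\sum_{\xi_i\in\mathcal N}\mu_i^2+\tau\Big)\le C\varepsilon\Big(\Big(\frac{l\tau}{|\ln\varepsilon|}\Big)^{1/2}+\tau\Big).$$
Hence $\tau\le Cc_1\varepsilon^2$. By (4.1) and Proposition 5.1(a),
$$\int u^2\le C(\tau^{1/2}+\varepsilon^2)\le C\varepsilon(c_1^{1/2}+\varepsilon).$$
Testing (1.1) against the bounded function $L^{-1}1$ gives $\int u\le C\int u^2+C\varepsilon\int u$. For small $c_1$ and $\varepsilon$ it follows that
$$\int u<\frac\varepsilon2\int h_+ .$$
So $0<u(\xi)<\varepsilon h_+(\xi)/2$ at some point $\xi$, as required. ∎

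### Proof of Theorem 3

Let $(\mu_\varepsilon,\xi_\varepsilon)$ maximize $F_1$, and take a sequence $\varepsilon\to0$ with $\xi_\varepsilon\to\xi_0$. We know that $\mu_\varepsilon\to0$ and $F_1^*>E$. Constants may now depend on $h$ and on the points considered.

If $\xi_0\notin\overline{\{h>0\}}$, then $\int h_+B^2\le C\mu_\varepsilon^{n-2}\le CA$ at the maximizer. Then (5.2) gives $F_1^*<E$ for small $\varepsilon$, a contradiction.

Now suppose that $W(\xi_*)=0$ and $h(\xi_*)>0$, and consider $z=(\mu,\xi_*)$. At $\xi_*$ we have $H_2=0$, and the quadratic Taylor polynomial of $S_{g_{\xi_*}}$ is harmonic. By (2.4) and (2.7),
$$A+\Big|\int rB\Big|\le CA+C\int_{|x|<\delta_*}|x|^3U_\mu^2=\begin{cases}o(\mu^4),&n\ge7,\\O(\mu^4),&n=6.\end{cases}$$
Proposition 5.1(b) with $\phi=0$, Lemma 4.2 and (6.1) give
$$F_1(z)\ge E+\frac\varepsilon2\int hB^2-\Big|\int rB\Big|-CA-C\varepsilon^2\mu^2 .$$
Take $\mu=t\sqrt\varepsilon$, with $t$ fixed and arbitrarily large if $n\ge7$, and with $t$ fixed and small if $n=6$. We obtain
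$$\frac{F_1^*-E}{\varepsilon^2}\to\infty\quad(n\ge7),\qquad\liminf_{\varepsilon\to0}\frac{F_1^*-E}{\varepsilon^2}>0\quad(n=6).\tag{6.3}$$

If $W(\xi_0)\ne0$, then (5.2) and (2.4) give
$$F_1^*-E\le\begin{cases}C\varepsilon\mu_\varepsilon^2-c\mu_\varepsilon^4\le C\varepsilon^2,&n\ge7,\\[2pt] C\varepsilon\mu_\varepsilon^2-c\mu_\varepsilon^4|\ln\mu_\varepsilon|\le C\varepsilon^2/|\ln\mu_\varepsilon|,&n=6.\end{cases}$$
Both cases contradict (6.3). Hence $W(\xi_0)=0$. ∎
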